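\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage[colorlinks, linktoc=none]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\orto}{\mathrm{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\optprob}[1]{{\arraycolsep=0pt%
  \begin{array}{r@{\ }l}
    #1
  \end{array}}}

\title{Rounding completely positive kernels to independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46N10, 52C10, 90C22, 90C34}

\begin{document}

\begin{abstract}
  DeCorte, Oliveira, and Vallentin proved that the maximum density of
  a distance-avoiding set is the optimal value of a convex program
  over completely positive functions. We give a short and elementary
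  proof of their theorem, in which large independent sets are read off
  from the factorization of one finite matrix. The proof uses no group
  action and no density theorem, so it applies to all locally
  independent graphs on compact Hausdorff spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:introduction}

Two parameters serve as the standard examples in the study of
distance-avoiding sets:
\begin{enumerate}
\item[(P1)] $m_0(S^{n-1})$, the supremum of the surface measures of
  measurable subsets of the unit sphere in which no two vectors are
  orthogonal;

\item[(P2)] $m_1(\R^n)$, the supremum of the upper densities of
  measurable subsets of~$\R^n$ in which no two points are at
  distance~$1$.
\end{enumerate}

The first goes back to Witsenhausen~\cite{Witsenhausen1974}. Bachoc,
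Nebe, Oliveira, and Vallentin~\cite{BachocNOV2009} bounded it from
above by optimizing over functions of positive type, and Oliveira and
Vallentin~\cite{OliveiraV2010} did the same for the second. DeCorte,
Oliveira, and Vallentin~\cite{DeCorteOV2022} then found a
strengthening that makes both bounds exact.

To state their result, call a matrix \defi{completely positive} if it
is the Gram matrix of vectors lying in a nonnegative
orthant~$\R_+^m$. A continuous kernel~$A\colon V \times V \to \R$ is
of \defi{completely positive type} if
$A[U] = \bigl(A(x, y)\bigr)_{x, y \in U}$ is completely positive for
each finite~$U \subseteq V$. A continuous function~$f$ on~$[-1, 1]$ or
on~$\R^n$ is given the same name when the kernel~$f(x \cdot y)$
on~$S^{n-1}$, respectively~$f(x - y)$ on~$\R^n$, has this property.
With~$\omega$ the surface measure, the program for~(P1) is
\begin{equation}
  \label{eq:sn-problem}
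  \optprob{
    \text{maximize}&\int_{S^{n-1}} \int_{S^{n-1}} f(x \cdot y)\,
    d\omega(y) d\omega(x)\\[4pt]
    &f(1) = \omega(S^{n-1})^{-1},\quad f(0) = 0,\\
    &\text{$f\colon [-1, 1] \to \R$ is of completely positive type.}
  }
\end{equation}
For a compact set~$D \subseteq (0, \infty)$ of forbidden distances,
which in~(P2) is~$\{1\}$, the program is
\begin{equation}
  \label{eq:rn-problem}
  \optprob{
    \text{maximize}&M(f) = \lim_{T \to \infty} (2T)^{-n}
    \int_{[-T, T]^n} f(x)\, dx\\[4pt]
    &f(0) = 1,\quad f(x) = 0\ \text{ if~$|x| \in D$},\\
    &\text{$f\colon \R^n \to \R$ is of completely positive type.}
  }
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{DeCorteOV2022}}]
\label{thm:main-intro}
Problem~\eqref{eq:sn-problem} has optimal value~$m_0(S^{n-1})$, and
problem~\eqref{eq:rn-problem} with~$D = \{1\}$ has optimal
value~$m_1(\R^n)$.
\end{theorem}

This is deduced in~\cite{DeCorteOV2022} from the main theorem of that
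paper, Theorem~5.1, which concerns vertex-transitive graphs on compact
spaces. The proof there passes to a Cayley graph, determines the
extreme points of a weakly compact set of kernels, and decomposes a
feasible kernel by Choquet's theorem. It then shows, with the help of
the Reynolds operator, that the density points of the support of a
suitable component form an independent set.

We prove both theorems anew, with none of these tools. The hard
direction comes down to a single inequality,
Theorem~\ref{thm:inequality}, whose proof needs only finite open
covers, the triangle inequality, and the Cauchy-Schwarz inequality.
Since symmetry is not used, the hypotheses about the group can be
dropped from the main theorem. For the same reason the inequality
applies directly to a cube in~$\R^n$, and no kernel has to be
transferred to a torus.

For finite graphs the exactness of the completely positive formulation
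is due to de Klerk and Pasechnik~\cite{KlerkP2002} and rests on the
theorem of Motzkin and Straus~\cite{MotzkinS1965}. The infinite case
has been developed in several directions since~\cite{DeCorteOV2022}.
Bekker, Kuryatnikova, Oliveira, and Vera~\cite{BekkerKOV2023} obtained
converging hierarchies of bounds. Davies~\cite[Appendix~B]{Davies2026}
adapted the extraction of independent sets to measurable colorings,
again through density points. Bekker's thesis~\cite{Bekker2026}
extends the framework to further problems on finite measure spaces and
to sphere packing. We have not compared our hypotheses with those of
its Chapter~4; what we claim as a contribution is the proof, rather
than the added generality.

The ingredients of the proof have familiar sources.
Lemma~\ref{lem:cap} is a form of Witsenhausen's
observation~\cite{Witsenhausen1974} that an open cap of
radius~$\pi/4$ contains no orthogonal pair. Lemma~\ref{lem:blocks} is
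a standard device for approximating finite-dimensional subspaces
of~$L^p$; compare Pe\l{}czy\'nski and
Rosenthal~\cite{PelczynskiR1975}. Step kernels are used already
in~\cite[\S4]{DeCorteOV2022}, and choosing a fine scale after a coarse
one recalls the strong regularity lemma~\cite{AlonFKS2000}. The routine
steps in~\S\S\ref{sec:compact} and~\ref{sec:euclid} follow the lines
of~\cite{DeCorteOV2022}, but are proved in full.

%=====================================================================

\subsection{Outline of the paper}

In~\S\ref{sec:conic} we state the main theorem,
Theorem~\ref{thm:exactness}, together with the inequality behind it.
The inequality is proved in~\S\ref{sec:rounding}, which contains the
whole of the new argument. We derive the main theorem and the
spherical half of Theorem~\ref{thm:main-intro} in~\S\ref{sec:compact},
and the Euclidean half in~\S\ref{sec:euclid}.

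%=====================================================================

\subsection{Notation}

Graphs are loopless and have at least one vertex; an edge set is a
symmetric subset of~$V \times V$. Measures on topological spaces are
defined at least on the Borel sets. We write~$|x|$ for the Euclidean
norm, $\|f\|$ for the $L^2$~norm, $\chi_I$ for the characteristic
function of~$I$, and~$f \otimes g$ for the kernel~$f(x) g(y)$. The
inner product of~$L^2(V \times V)$ is~$\langle\cdot, \cdot\rangle$,
and~$J$ is the kernel identically equal to~$1$. For a continuous
kernel~$A$ we put $\tr A = \int_V A(x, x)\, d\omega(x)$.

The completely positive matrices indexed by a finite set~$U$ are the
finite sums of matrices~$f \otimes f$ with~$f \geq 0$. They form a
convex cone~$\Ccal(U)$. This cone is closed, since its section at
trace~$1$ is the convex hull of a compact set.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

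\section{The completely positive formulation}
\label{sec:conic}

Let~$G = (V, E)$ be a graph whose vertex set is a compact space with a
finite measure~$\omega$. A set of vertices is \defi{independent} if it
spans no edge, and~$\alpha_\omega(G)$ is the supremum of the measures
of the measurable independent sets. As in~\cite{DeCorteOV2022}, we
call~$G$ \defi{locally independent} if each compact independent set
has an open independent neighborhood.

Let~$\Ccal(V)$ be the closure in~$L^2(V \times V)$ of the convex cone
generated by the kernels~$f \otimes f$ with~$f \in L^2(V)$
and~$f \geq 0$. The number~$\vartheta(G, \Ccal(V))$ is the optimal
value, meaning the supremum, of
\begin{equation}
  \label{eq:theta-problem}
  \optprob{
    \text{maximize}&\langle J, A\rangle\\
    &\tr A = 1,\quad A = 0\text{ on~$E$},\\
    &\text{$A \in \Ccal(V)$ is continuous.}
  }
\end{equation}

\begin{theorem}
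\label{thm:exactness}
Let~$G = (V, E)$ be a locally independent graph on a compact Hausdorff
space. If~$\omega$ is a finite inner-regular measure on~$V$ that is
positive on nonempty open sets, then
$\vartheta(G, \Ccal(V)) = \alpha_\omega(G)$.
\end{theorem}

Theorem~5.1 of~\cite{DeCorteOV2022} is a special case. There~$\omega$
is, up to a positive factor, the image of the Haar measure~$\mu$ of a
compact group~$\Gamma$ under a continuous surjection
$p\colon \Gamma \to V$, namely an orbit map. Such a measure is
positive on a nonempty open set because the preimage of that set is
nonempty and open. It is inner regular because~$\mu$ is: a
compact~$C \subseteq p^{-1}(X)$ gives a compact~$p(C) \subseteq X$
with $\mu(p^{-1}(p(C))) \geq \mu(C)$. The remaining hypotheses
of~\cite{DeCorteOV2022}, that~$\Gamma$ acts by automorphisms and
carries a bi-invariant density metric, are not needed.

The substance of Theorem~\ref{thm:exactness} is the following
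inequality, in which the edge set is arbitrary.

\begin{theorem}
\label{thm:inequality}
Let~$G = (V, E)$ be a graph on a compact space with a finite
measure~$\omega$. If~$A$ is a continuous kernel of completely positive
type that vanishes on~$E$, then
\[
  \langle J, A\rangle \leq \alpha_\omega(G) \tr A.
\]
\end{theorem}

When~$V$ is finite one writes $A = \sum_{k=1}^m f_k \otimes f_k$
with~$f_k \geq 0$, notes that each~$f_k$ has independent support, and
applies the Cauchy-Schwarz inequality to each term. When~$V$ is
infinite we can still factor~$A$ on a fine finite sample and extend
the~$f_k$ to step functions. The resulting kernel is no longer zero
on~$E$, only at most~$\eta^2$, say. The sets where~$f_k > \eta$ are
independent, but truncating costs~$\eta$ for each of the~$m$
functions, and~$m$ grows as the sample is refined.

The remedy is to sort the~$f_k$ into blocks of functions that are
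nearly proportional on a \textsl{coarse} sample, and to extract one
independent set from each block. The number of blocks does not depend
on the fine sample, so the total cost of truncation tends to~$0$
with~$\eta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From kernels to independent sets}
\label{sec:rounding}

{\sl In this section~$G$ and~$\omega$ are as in
  Theorem~\ref{thm:inequality} and~$\alpha = \alpha_\omega(G)$. Both
  sides of the inequality are quadratic under scaling of~$\omega$, so
  we take~$\omega(V) = 1$.}

%=====================================================================

\subsection{Caps and blocks}

The first lemma produces the independent sets.

\begin{lemma}
\label{lem:cap}
Let~$\eta > 0$ and let~$F\colon V \to \R^m$ be bounded and measurable,
with $F(x) \cdot F(y) \leq \eta^2$ for all~$(x, y) \in E$.
Let~$h \in \R^m$ be a unit vector or~$0$, and put
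$g(x) = F(x) \cdot h$ and $r(x) = |F(x) - g(x) h|$. Then
\[
  \int_V g\, d\omega \leq \sqrt{\alpha}\, \|g\| + \|r\| + \eta.
\]
\end{lemma}

\begin{proof}
Let $I = \{\, x \in V : g(x) > r(x) + \eta\,\}$. For~$x$, $y \in I$,
splitting~$F$ into its components along~$h$ and orthogonal to~$h$
gives
\[
  F(x) \cdot F(y) \geq g(x) g(y) - r(x) r(y) > \eta^2.
\]
So~$I$ is independent and~$\omega(I) \leq \alpha$. Now integrate the
pointwise bound $g \leq g \chi_I + r + \eta$ and use the
Cauchy-Schwarz inequality.
\end{proof}

The second lemma sorts the coordinates. For~$v \in \R^m$
and~$K \subseteq \{1, \ldots, m\}$, let~$v_K$ be the vector obtained
from~$v$ by setting the coordinates outside~$K$ to zero.

\begin{lemma}
\label{lem:blocks}
Let~$\phi(w)$, for~$w$ in a finite set~$W$, be vectors in~$\R_+^m$
with sum~$s$, and let~$q \geq 1$ be an integer. There is a partition
of~$\{1, \ldots, m\}$ into at most~$(q + 1)^{\# W}$ blocks~$K$ such
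that every~$\phi(w)$ is within distance~$|s| / q$ of the span of the
vectors~$s_K$.
\end{lemma}

\begin{proof}
Let
$t_k(w) = \lfloor q\, \phi(w)_k / s_k \rfloor \in \{0, \ldots, q\}$,
with~$t_k(w) = 0$ if~$s_k = 0$. Put two indices~$k$ and~$l$ in the
same block when the functions~$t_k$ and~$t_l$ agree on~$W$. For
each~$w$, the vector with coordinates~$t_k(w) s_k / q$ lies in the span
of the~$s_K$, and its $k$th coordinate differs from that of~$\phi(w)$
by at most~$s_k / q$.
\end{proof}

%=====================================================================

\subsection{Proof of Theorem~\ref{thm:inequality}}

Put $d(x, x') = \max_{y \in V} |A(x, y) - A(x', y)|$. As~$V$ is
compact,~$d$ is continuous, and for each~$\delta > 0$ finitely many of
the open sets $\{\, x : d(x, u) < \delta\,\}$ cover~$V$. Call a finite
set of centers~$u$ of such a cover a \defi{$\delta$-net}.

\medbreak
\noindent
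\textsl{The two samples.} Fix~$\epsilon > 0$. Choose an
$(\epsilon^2 / 2)$-net~$W$ and an integer~$q \geq 1$ with
$\sum_{w, w' \in W} A(w, w') \leq q^2 \epsilon^2$, and
set~$N = (q + 1)^{\# W}$.

Only now take~$\eta > 0$, and choose an
$(\eta^2 / 2)$-net~$U \supseteq W$. Since~$A[U]$ is completely
positive, there are vectors~$\phi(u) \in \R_+^m$ with
$\phi(u) \cdot \phi(v) = A(u, v)$ for~$u$, $v \in U$. Order~$U$ and
define~$F(x) = \phi(u)$, where~$u$ is the first point of~$U$
with~$d(x, u) < \eta^2 / 2$. Then~$F$ is a Borel function with
finitely many values and, because~$A$ is symmetric,
\begin{equation}
  \label{eq:approx}
  |F(x) \cdot F(y) - A(x, y)| \leq \eta^2
  \qquad\text{for all~$x$, $y \in V$.}
\end{equation}

\medbreak
\noindent
\textsl{The blocks.} The vector~$s = \sum_{w \in W} \phi(w)$
has~$|s| \leq q\epsilon$ by the choice of~$q$. Lemma~\ref{lem:blocks}
therefore gives at most~$N$ blocks~$K$ such that~$\phi(w)$ is
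within~$\epsilon$ of the span~$H$ of the~$s_K$ for all~$w \in W$. For
each~$u \in U$ there is~$w \in W$ with~$d(u, w) < \epsilon^2 / 2$, and
then
\[
  |\phi(u) - \phi(w)|^2
  = \bigl(A(u, u) - A(w, u)\bigr) + \bigl(A(w, w) - A(u, w)\bigr)
  \leq \epsilon^2.
\]
Hence every value of~$F$ is within~$2\epsilon$ of~$H$.

Let~$h_K = s_K / |s_K|$, or~$h_K = 0$ if~$s_K = 0$, and put
\[
  g_K(x) = F(x)_K \cdot h_K \geq 0
  \qquad\text{and}\qquad
  r_K(x) = |F(x)_K - g_K(x) h_K|.
\]
The blocks are disjoint, so $\sum_K g_K(x) h_K$ is the orthogonal
projection of~$F(x)$ onto~$H$, and
\begin{equation}
  \label{eq:pythagoras}
  \sum_K g_K(x)^2 \leq |F(x)|^2
  \qquad\text{and}\qquad
  \sum_K r_K(x)^2 \leq (2\epsilon)^2.
\end{equation}

\medbreak
\noindent
\textsl{The estimate.} If~$(x, y) \in E$, then the nonnegativity
of~$F$ and~\eqref{eq:approx} give
$F(x)_K \cdot F(y)_K \leq F(x) \cdot F(y) \leq \eta^2$. So
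Lemma~\ref{lem:cap} applies to each block:
\[
  0 \leq \int_V g_K\, d\omega
  \leq \sqrt{\alpha}\, \|g_K\| + \|r_K\| + \eta.
\]
Replace~$F$ by its projection onto~$H$, at a cost of~$2\epsilon$, and
then use the triangle inequality for vectors indexed by the blocks
together with~\eqref{eq:pythagoras}:
\[
  \begin{split}
    \biggl|\int_V F\, d\omega\biggr|
    &\leq \biggl(\sum_K \biggl(\int_V g_K\, d\omega\biggr)^2
    \biggr)^{1/2} + 2\epsilon\\
    &\leq \biggl(\alpha \int_V |F|^2\, d\omega\biggr)^{1/2}
    + 4\epsilon + \eta\sqrt{N}.
  \end{split}
\]
By~\eqref{eq:approx} we have
$\langle J, A\rangle \leq |\int_V F\, d\omega|^2 + \eta^2$ and
$\int_V |F|^2\, d\omega \leq \tr A + \eta^2$, whence
\[
  \langle J, A\rangle \leq
  \Bigl(\sqrt{\alpha (\tr A + \eta^2)} + 4\epsilon
  + \eta\sqrt{N}\Bigr)^2 + \eta^2.
\]
The number~$N$ does not depend on~$\eta$. Letting first~$\eta \to 0$
and then~$\epsilon \to 0$ proves the theorem.\qed

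%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exactness on compact spaces}
\label{sec:compact}

\subsection{Proof of Theorem~\ref{thm:exactness}}

Let~$A$ be feasible for~\eqref{eq:theta-problem}. We check that~$A$ is
of completely positive type. Given a finite~$U \subseteq V$
and~$\delta > 0$, choose open neighborhoods~$O_u$ of the
points~$u \in U$ so that~$A$ stays within~$\delta$ of~$A(u, v)$
on~$O_u \times O_v$, and put~$b_u = \chi_{O_u} / \omega(O_u)$. The map
\[
  B \mapsto \bigl(\langle B, b_u \otimes b_v\rangle\bigr)_{u, v \in U}
\]
is linear and continuous on~$L^2(V \times V)$. It sends
each~$f \otimes f$ with~$f \geq 0$ into the closed convex
cone~$\Ccal(U)$, and so it sends~$A$ there too. The image of~$A$ is
entrywise within~$\delta$ of~$A[U]$, hence~$A[U] \in \Ccal(U)$.
Theorem~\ref{thm:inequality} now gives
$\langle J, A\rangle \leq \alpha_\omega(G)$.

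For the other inequality, note that~$\alpha_\omega(G) > 0$, since each
vertex has an open independent neighborhood. Let~$I$ be a compact
independent set of positive measure and let~$S \supseteq I$ be open
and independent. By Urysohn's lemma there is a continuous~$g$ with
$\chi_I \leq g \leq \chi_S$. The kernel~$A = \|g\|^{-2} g \otimes g$
is feasible and, as~$g^2 \leq g$,
\[
  \langle J, A\rangle
  = \|g\|^{-2} \biggl(\int_V g\, d\omega\biggr)^2
  \geq \int_V g\, d\omega \geq \omega(I).
\]
By inner regularity,~$\omega(I)$ can be taken arbitrarily close
to~$\alpha_\omega(G)$.\qed

%=====================================================================

\subsection{The sphere}

Let~$G$ be the graph on~$S^{n-1}$ that joins orthogonal vectors, so
that $\alpha_\omega(G) = m_0(S^{n-1})$. It is locally independent:
if~$I$ is compact and independent, then $|x \cdot y| \geq c$
on~$I \times I$ for some~$c > 0$, and the points at distance less
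than~$c/2$ from~$I$ form an independent set.

\begin{proof}[Proof of Theorem~\ref{thm:main-intro} for the sphere]
If~$f$ is feasible for~\eqref{eq:sn-problem}, then the
kernel~$f(x \cdot y)$ has trace~$1$, and Theorem~\ref{thm:inequality}
bounds the objective value by~$m_0(S^{n-1})$. For~$n = 1$ this bound
is attained by~$f(t) = t^2 / 2$, so let~$n \geq 2$.

Take~$A$ feasible for~\eqref{eq:theta-problem} and average it with
respect to the Haar probability measure of the orthogonal group:
\[
  \overline{A}(x, y) = \int_{\orto(n)} A(\sigma x, \sigma y)\, d\sigma.
\]
This kernel is continuous and invariant, so it equals~$f(x \cdot y)$
for the continuous function
$f(t) = \overline{A}(e_1, t e_1 + \sqrt{1 - t^2}\, e_2)$. We saw above
that~$A$ is of completely positive type; so is~$\overline{A}$, because
the cones~$\Ccal(U)$ are closed and convex. Averaging preserves the
trace, the objective value, and the vanishing on edges. Thus~$f$ is
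feasible for~\eqref{eq:sn-problem} with value~$\langle J, A\rangle$,
and Theorem~\ref{thm:exactness} finishes the proof.
\end{proof}

The argument of~\cite{DeCorteOV2022} has a by-product that we do not
recover: under its symmetry hypotheses, if the supremum
in~\eqref{eq:theta-problem} is attained, then so
is~$\alpha_\omega(G)$. This is not part of either main theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exactness in Euclidean space}
\label{sec:euclid}

Let~$D \subseteq (0, \infty)$ be compact, and join~$x$, $y \in \R^n$
when~$|x - y| \in D$. Write~$m_D(\R^n)$ for the supremum, over all
measurable independent sets~$I$, of the \defi{upper density}
\[
  \sup_{p \in \R^n} \limsup_{T \to \infty}\,
  (2T)^{-n} \vol\bigl(I \cap (p + [-T, T]^n)\bigr).
\]
The case~$D = \{1\}$ of the next result is the remaining half of
Theorem~\ref{thm:main-intro}.

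\begin{theorem}
\label{thm:rn-exactness}
If~$D \subseteq (0, \infty)$ is compact, then the optimal value
of~\eqref{eq:rn-problem} is~$m_D(\R^n)$.
\end{theorem}

For unbounded~$D$ and~$n \geq 2$ both quantities are known to vanish,
for reasons unrelated to complete positivity;
see~\cite[\S6.3]{DeCorteOV2022}.

We use Bochner's theorem~\cite[Theorem~IX.9]{ReedS1975}: if~$f$ is
continuous and all matrices $\bigl(f(x - y)\bigr)_{x, y \in U}$ are
positive semidefinite, then $f(x) = \int e^{i u \cdot x}\, d\nu(u)$
for a finite positive measure~$\nu$ on~$\R^n$. By dominated
convergence,~$M(f)$ then exists and equals~$\nu(\{0\})$.

\begin{proof}
Fix~$R > 0$ larger than every element of~$D$. Let~$Q = [0, L]^n$ and
let~$a(L)$ be the supremum of the volumes of the measurable
independent subsets of~$Q$. If~$I \subseteq Q$ is such a set,
then~$I' = I + (L + R)\Z^n$ is independent and has
density~$(L + R)^{-n} \vol I$, so $a(L) \leq (L + R)^n m_D(\R^n)$. On
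the other hand, $m_D(\R^n) \leq \limsup_{L \to \infty} L^{-n} a(L)$ by
the definition of upper density.

Let~$f$ be feasible for~\eqref{eq:rn-problem}. The kernel~$f(x - y)$
on~$Q$ has trace~$L^n$, so Theorem~\ref{thm:inequality} gives
\[
  L^{2n} M(f)
  \leq \int_{\R^n} \biggl|\int_Q e^{i u \cdot x}\, dx\biggr|^2 d\nu(u)
  = \int_Q \int_Q f(x - y)\, dy dx
  \leq a(L) L^n.
\]
Hence $M(f) \leq (1 + R/L)^n m_D(\R^n)$ for all~$L$, and
so~$M(f) \leq m_D(\R^n)$.

Conversely, let~$I \subseteq Q$ be independent with positive volume (a
small ball is one such set), take~$I'$ as above, and define
\[
  f(x) = \frac{1}{\vol I} \int_{[0, L + R]^n}
  \chi_{I'}(z) \chi_{I'}(z + x)\, dz.
\]
This function is continuous, since translation is continuous in~$L^2$.
It has~$f(0) = 1$ and vanishes when~$|x| \in D$. By
periodicity,~$f(x - y)$ is a positive multiple of the average
of~$\chi_{I'}(z + x) \chi_{I'}(z + y)$ over~$z$, so~$f$ is of
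completely positive type. Finally,~$M(f) = (L + R)^{-n} \vol I$. The
optimal value is therefore at least~$(L + R)^{-n} a(L)$ for every~$L$,
and hence at least~$m_D(\R^n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
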